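# Wreath products and simple homotopy types of smooth 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprowski and Nicholson constructed closed smooth 4-manifolds with finite fundamental group that are homotopy equivalent but not simple homotopy equivalent, even stably. We give a short proof of their theorem using the Arf invariant of one surface. It needs no spectral sequences and no stable classification of 4-manifolds. It also lowers the order of the fundamental group from roughly $10^{10^{42}}$ to $2^{135}$.

## 1. Introduction

Manifolds are smooth, compact and oriented. Homology and cohomology have coefficients in $\mathbb F_2$. A cohomology class and its pullbacks have the same name.

A *non-simple pair* for a group $\Gamma$ is a pair of homotopy equivalent closed connected 4-manifolds $M,N$ with fundamental group $\Gamma$ such that, for every $r\ge0$, there is no simple homotopy equivalence
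$$M\#r(S^2\times S^2)\longrightarrow N\#r(S^2\times S^2)$$
of either degree. For a group $G$, let
$$\kappa^s(G)\colon H_2(G)\to L^s_4(\mathbb ZG),\qquad \kappa^h(G)\colon H_2(G)\to L^h_4(\mathbb ZG)$$
be the degree-two components of the surgery assembly maps. They are natural in $G$, and $\ker\kappa^s\subseteq\ker\kappa^h$. Consider the condition
$$\ker\kappa^s(G)\ne\ker\kappa^h(G).\tag{$*$}$$

### Previous results

Nagy, Nicholson and Powell [NNP] found topological 4-manifolds that are homotopy equivalent but not simple homotopy equivalent. Kasprowski, Nicholson and Veselá [KNV, Theorem C] showed that $(*)$ gives a non-simple pair for the free product $G*G$. Hambleton and Ünlü [HU, Corollaries D and 4.9] proved $(*)$ for the group $G_0=\operatorname{SmallGroup}(128,1377)$ of order $128$.

Kasprowski and Nicholson [KN] then obtained finite fundamental groups. For a finite group $G$, put
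$$\Pi=G*G,\qquad K_0=\ker(\Pi\to G\times G),\qquad K_1=[K_0,K_0]K_0^2,$$
$$K_2=[K_1,K_1]K_1^{|\Pi/K_1|},\qquad \Gamma(G)=\Pi/K_2.$$
Their Theorem B says that $\Gamma(G)$ is finite and has a non-simple pair whenever $G$ satisfies $(*)$. It implies their Theorem A, that some finite 2-group has a non-simple pair. Their smallest group has order roughly $10^{10^{42}}$ [KN, Remark 4.2].

Their proof rests on the stable classification in [KNV], and hence on Kreck's modified surgery. It controls two differentials in the James spectral sequence by passing through two successive group extensions, each analysed with the Lyndon–Hochschild–Serre spectral sequence.

### What is new

**Theorem 1.** *If $G$ is finite and satisfies $(*)$, then the wreath product $C_2\wr G=\{\pm1\}^G\rtimes G$ has a non-simple pair. In particular, this holds for the 2-group $C_2\wr G_0$, which has order $2^{135}$.*

This implies [KN, Theorem A], and is proved in Sections 3 and 4. Changing one step of the proof also recovers [KN, Theorem B] for its exact groups. We do this in Section 5, which is not needed for Theorem 1.

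**Theorem 2.** *If $G$ is finite and satisfies $(*)$, then $\Gamma(G)$ and its quotient $\Pi/K_1$ are finite, and both have non-simple pairs.*

We use no result of [KN] or [KNV]. Our inputs are classical facts about surgery and spin manifolds and, as in [KN], the Hambleton–Ünlü example $G_0$.

The manifolds have $w_2=\lambda+\mu$, where $\lambda$ comes from $G$ and $\mu$ is a transfer from the $G$-cover. The new observation is that a generic 3-dimensional cycle in a 5-manifold has no triple points, and that this forces $\lambda$ to vanish near a cycle dual to $\mu$. The Arf invariant of a surface dual to $\mu$ then distinguishes the two manifolds.

Several ideas are borrowed. Adding two homology classes so that their obstructions to smoothness cancel comes from [KNV] and [KN]; compare Teichner [T]. Taking one of the classes from $C_2$ comes from [KN, Remark 4.2], and $C_2\wr G$ is in fact the intermediate quotient in that remark. The comparison of Kervaire classes with spin Arf invariants is due to Davis [D]. Arf invariants of characteristic surfaces go back to Rokhlin; see [FK].

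## 2. Classical surgery

A degree one normal map $f\colon M\to N$ of closed connected 4-manifolds has a Kervaire class $k(f)\in H^2(N)$. Write
$$z(f)\in H_2(\pi_1N)$$
for the image of $k(f)\frown[N]$. We regard a degree one homotopy equivalence as a normal map, using the bundle over $N$ that pulls back to the stable normal bundle $\nu_M$.

We use four standard facts.

**(S1)** Let $f$ be transverse to a disjoint union $S\subset N$ of embedded 2-spheres, and put $F=f^{-1}(S)$. The target bundle of the normal map $F\to S$ has a unique spin structure, which pulls back to a spin structure on $F$. Then $\langle k(f),[S]\rangle=\operatorname{Arf}(F)$ [D, Definition 3.5]. Recall that $\operatorname{Arf}\colon\Omega_2^{\rm Spin}\to\mathbb F_2$ is an isomorphism.

**(S2)** A class $k\in H^2(N)$ is the Kervaire class of a smooth normal map with $\operatorname{sign}M=\operatorname{sign}N$ if and only if $k^2=0$, that is, $w_2(N)k=0$. This is part of the standard calculation of $[N,G/O]$ [KS, p. 329], [KT, §2].

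**(S3)** If $\operatorname{sign}M=\operatorname{sign}N$, then the surgery obstructions of $f$ in $L_4^h$ and $L_4^s$ are $\kappa^h(z(f))$ and $\kappa^s(z(f))$ [D, Proposition 3.6], [HMTW].

**(S4)** If the obstruction in $L^h_4$ vanishes, then for some $r$ there is a homotopy equivalence $f'\colon M'\to N\#r(S^2\times S^2)$, with $M'$ smooth, whose composite with the collapse to $N$ is normally bordant to $f$ [CS], [KT, Theorem 4]. In particular, $z(f')=z(f)$.

A *thickening* is a connected 5-manifold $W$ built from handles of index at most 2. It satisfies $\pi_1\partial W=\pi_1W$. Any finite group $\Gamma$ and class $w\in H^2(\Gamma)$ occur as $\pi_1W$ and $w_2(W)$: attach handles according to a presentation, and frame the 2-handles according to a cocycle for $w$. The manifold $\partial W\#(S^2\times S^2)$ is again the boundary of a thickening.

## 3. The invariant

Fix a finite group $G$ and a class $\lambda\in H^2(G)$ that **vanishes on every subgroup of order 2**.

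**Lemma 3.** *Let $X'\to X$ be a principal $G$-covering of a metrizable space. Let $U\subset X'$ be an open set meeting each fibre in at most two points. Then $\lambda$ vanishes on the image $V\subset X$ of $U$.*

*Proof.* Let $\tilde G\to G$ be the central extension classified by $\lambda$. By hypothesis, involutions lift to involutions. We can therefore choose lifts $\tilde g$ of all $g\in G$ so that $\tilde1=1$ and inverse elements have inverse lifts.

Cover $V$ by open sets carrying local sections $u_i$ with values in $U$, and let $g_{ij}$ be the transition functions. At each point of a triple overlap, two of $u_i,u_j,u_k$ agree. So one of $g_{ij},g_{jk},g_{ki}$ is $1$, and the other two are mutually inverse. Hence $\tilde g_{ij}\tilde g_{jk}\tilde g_{ki}=1$. Thus the covering lifts over $V$ to a principal $\tilde G$-covering, and $\lambda|_V=0$. ∎

Let $\Gamma=C_2\wr G$ act on $\mathbb C^G$ by signed permutations. The product of the coordinates transforms by the character $t\colon\Gamma\to\{\pm1\}$ that multiplies the signs.

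A space $X$ with fundamental group $\Gamma$ therefore carries a flat bundle with fibre $\mathbb C^G$. Its coordinate lines form a flat Hermitian line bundle $L'$ on the $G$-cover $X'$. The flat complex line bundle $L$ on $X$ with holonomy $t$ has fibres
$$L_x=\bigotimes_{x'\mapsto x}L'_{x'}.$$
So a section $s$ of $L'$ gives a section $\hat s(x)=\bigotimes_{x'\mapsto x} s(x')$ of $L$. Put
$$\mu=w_2(L)=t^2\in H^2(\Gamma).$$

**Proposition 4.** *Let $M$ be a closed connected 4-manifold with $\pi_1M=\Gamma$ and $w_2(M)=\lambda+\mu$. For $i=0,1$, let $f_i\colon M\to N_i=\partial W_i$ be a degree one homotopy equivalence to the boundary of a thickening. Use $f_i$ to identify $\pi_1N_i$ with $\Gamma$. Then*
$$\langle\mu,z(f_0)\rangle=\langle\mu,z(f_1)\rangle.$$

*Proof.* Form the double mapping cylinder
$$X=N_0\cup_{f_0}(M\times I)\cup_{f_1}N_1.$$
The natural map $q\colon M\times I\to X$ is a homotopy equivalence. So there is an oriented bundle $\xi$ on $X$ with $q^*\xi\cong\nu_{M\times I}$. It has $w_2(\xi)=\lambda+\mu$, and its restrictions to the $N_i$ make the $f_i$ into normal maps.

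*Step 1: spheres dual to $\mu$.* On the $G$-cover $W_i'$, choose a section $s$ of $L'$ that is nowhere zero on the 0- and 1-handles. Extend it over the 2-handles $D^2\times D^3$ so that it vanishes transversely on finitely many discs $\{\mathrm{pt}\}\times D^3$. Choose the points so that these discs have disjoint images in $W_i$.

Over $N_0\sqcup N_1$, the section $s$ has at most one zero in each fibre of the covering, and $\hat s$ vanishes transversely on a disjoint union $S$ of 2-spheres. Thus $S$ is Poincaré dual to $\mu$. We may assume that the $f_i$ are smooth and transverse to $S$. Let $F\subset M\times\partial I$ be the preimage of $S$. By (S1),
$$\langle\mu,z(f_0)\rangle+\langle\mu,z(f_1)\rangle=\operatorname{Arf}(F).\tag{1}$$
Here the spin structure on $F$ is pulled back from the unique spin structure on $(\xi\oplus L)|_S$.

*Step 2: $F$ is a spin boundary.* Extend $s$ over $X'$, smoothly and generically on $M'\times I$. Vanishing at three points of one fibre is a condition of real codimension 6, while $M\times I$ has dimension 5. So $s$ has at most two zeros in each fibre.

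By compactness, for small $\varepsilon>0$ the open set $U=\{|s|<\varepsilon\}$ meets each fibre in at most two points. By Lemma 3, $\lambda$ vanishes on its image $V\subset X$. Since
$$w_2(\xi\oplus L)=(\lambda+\mu)+\mu=\lambda,$$
we can choose a spin structure on $(\xi\oplus L)|_V$.

Outside $V$ we have $|\hat s|\ge\varepsilon^{|G|}$. Hence a small transverse perturbation of $q^*\hat s$, fixed on $M\times\partial I$, vanishes on a 3-manifold $Y\subset q^{-1}(V)$ with $\partial Y=F$. The stable normal bundle of $Y$ is $q^*(\xi\oplus L)|_Y$, so $Y$ inherits a spin structure. Its restriction to $F$ is pulled back from $S$, so it is the spin structure in (1). Therefore $\operatorname{Arf}(F)=0$. ∎

## 4. Proof of Theorem 1

**The classes.** Choose $x\in\ker\kappa^h(G)\setminus\ker\kappa^s(G)$. Choose $\lambda\in H^2(G)$ that vanishes on $\ker\kappa^s(G)$ and has $\langle\lambda,x\rangle=1$.

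The group $L_4^s(\mathbb ZC_2)\cong\mathbb Z^2$ is torsion-free [W, Theorem 13A.1], so $\kappa^s(C_2)=0$. By naturality, $\lambda$ vanishes on every subgroup of order 2, as Section 3 requires.

Let $y\in H_2(\Gamma)$ be the image of the generator of $H_2(C_2)$ under the inclusion of one coordinate of $\{\pm1\}^G$. Put $z=x+y\in H_2(\Gamma)$. The class $\lambda$ takes the values $1,0$ on $x,y$, and $\mu=t^2$ takes the values $0,1$. Hence
$$\kappa^h(z)=0,\qquad\langle\lambda,z\rangle=\langle\mu,z\rangle=1.\tag{2}$$

**The manifolds.** Let $N$ be the boundary of a thickening with fundamental group $\Gamma$ and $w_2=\lambda+\mu$. Since $H_2(N)\to H_2(\Gamma)$ is onto, there is a class $k\in H^2(N)$ such that $k\frown[N]$ maps to $z$. By (2),
$$\langle w_2(N)k,[N]\rangle=\langle\lambda+\mu,z\rangle=0.$$
By (S2), $k$ is the Kervaire class of a smooth normal map with equal signatures. By (S3), its obstruction in $L_4^h$ vanishes. After adding copies of $S^2\times S^2$ to $N$, (S4) gives a smooth manifold $M$ and a homotopy equivalence
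$$f\colon M\to N\qquad\text{with } z(f)=z.$$
Identify $\pi_1M$ with $\Gamma$ using $f$. Then $w_2(M)=\lambda+\mu$, because $w_2$ is a homotopy invariant.

**They form a non-simple pair.** Adding $r$ copies of $S^2\times S^2$ to both manifolds, and replacing $f$ by $f\#\mathrm{id}$, preserves all these properties. So it suffices to rule out a simple homotopy equivalence $h\colon M\to N$.

Suppose that $h$ exists. Orient its target so that $h$ has degree one, and use $h$ to identify the fundamental group of its target with $\Gamma$.

By (S3), $\kappa^s(z(h))=0$. So $z(h)$ projects into $\ker\kappa^s(G)$, and $\langle\lambda,z(h)\rangle=0$. By (S2), $\langle\lambda+\mu,z(h)\rangle=0$. Therefore
$$\langle\mu,z(h)\rangle=0,\qquad\text{whereas}\qquad\langle\mu,z(f)\rangle=1.$$
This contradicts Proposition 4, and proves the first assertion.

Finally, $G_0$ satisfies $(*)$ by [HU], and $|C_2\wr G_0|=2^{128}\cdot2^7=2^{135}$. ∎

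## 5. The groups $\Gamma(G)$

For these groups the class $\mu$ need not come from a line bundle. We replace Step 2 by an application of Rokhlin's theorem. As before, $\lambda\in H^2(G)$ vanishes on every subgroup of order 2.

**Proposition 5.** *Proposition 4 also holds when $\Gamma=A\rtimes G$ is any finite semidirect product and $\mu=\operatorname{tr}_A^\Gamma\alpha$ is the transfer of any class $\alpha\in H^2(A)$.*

*Proof.* Define $X,q,\xi$ as before.

*Step 1: spheres dual to $\mu$.* Represent $\alpha$ on $W_i'$ by a cellular cocycle. In each 2-handle of its support choose a disc $\{\mathrm{pt}\}\times D^3$, so that the discs have disjoint images in $W_i$. Their boundaries form a union $S'\subset N_0'\sqcup N_1'$ of spheres dual to $\alpha$. This projects injectively to a union $S$ of spheres dual to $\mu$.

We may assume that $f_0\sqcup f_1$ is a product map $F\times\mathbb R^2\to S\times\mathbb R^2$ over a tubular neighbourhood of $S$. Formula (1) holds, with the spin structure on $F$ pulled back from $\xi|_S$. We must show that $\operatorname{Arf}(F)=0$.

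*Step 2a: $\mu$ is supported where $\lambda$ vanishes.* Let $\mathcal K$ be a countable CW model of $K(\mathbb F_2,2)$ with 2-skeleton $S^2=\{*\}\cup\mathbb R^2$. Represent $\alpha$ by a map $a\colon X'\to\mathcal K$. We may take it to be the Pontryagin–Thom collapse on $N_0'\sqcup N_1'$, which projects $S'\times\mathbb R^2$ to $\mathbb R^2$ and sends everything else to $*$.

Consider the equivariant map $X'\to\mathcal K^G$, $x'\mapsto(a(x'g))_{g\in G}$. The points of $\mathcal K^G$ with at most two coordinates different from $*$ form an invariant subcomplex containing the 5-skeleton. The space $X'$ is obtained from $N_0'\sqcup N_1'$ by attaching free $G$-cells of dimension at most 5. So we can deform the map equivariantly into this subcomplex, keeping it fixed on $N_0'\sqcup N_1'$.

Now $U=a^{-1}(\mathcal K\setminus\{*\})$ meets each fibre in at most two points. By Lemma 3, $\lambda$ vanishes on its image $V\subset X$.

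Let $O$ be a contractible open neighbourhood of $*$, and let $Z\subset V$ be the image of the compact set $a^{-1}(\mathcal K\setminus O)$. Pull back the generator of $H^2(\mathcal K,O)$ by $a$, and transfer it. This gives a lift
$$\bar\mu\in H^2(X,X\setminus Z)$$
of $\mu$. Choose a closed disc $D\subset\mathbb R^2$ whose interior contains $S^2\setminus O$. By our choice of $a$ on the ends, $\bar\mu$ restricts to the Thom class of $(S\times D,S\times\partial D)$.

*Step 2b: Rokhlin's theorem.* Choose a compact 5-manifold with corners $C\subset q^{-1}(V)$ that is a neighbourhood of $q^{-1}(Z)$ and meets $M\times\partial I$ in $F\times D$. Then
$$\partial C=P\cup_{F\times\partial D}(F\times D),$$
where $P$ is a 4-manifold disjoint from $q^{-1}(Z)$. Both $\partial C$ and $F\times D$ have signature zero, so $\operatorname{sign}P=0$ by Novikov additivity.

Put $B=q(P)$ and $B^+=q(\partial C)=B\cup(S\times D)$. Since $B^+\subset V$, we have $w_2(\xi)=\mu$ on $B^+$, and this class lifts to $\bar\mu\in H^2(B^+,B)$. So $\xi|_B$ is spin. Any two lifts differ by the coboundary of a class in $H^1(B)$. We can therefore choose the spin structure so that the obstruction to extending it over $B^+$ is $\bar\mu$.

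On each component of $S\times\partial D$, this is the unique spin structure that does not extend over $S^2\times D$. Pulling back by $q$ makes $P$ a spin manifold with boundary $F\times S^1$, where $F$ has the spin structure in (1) and $S^1$ has the nonbounding one.

Suppose that $\operatorname{Arf}(F)=1$. Then there is a spin bordism $Y$ from $F$ to the torus with its Lie spin structure. The manifold $Y\times S^1$ has an orientation-reversing diffeomorphism, so its signature is zero. Thus $P\cup(Y\times S^1)$ is a spin manifold of signature zero bounded by the Lie 3-torus.

The Lie 3-torus also bounds a spin manifold of signature $\pm8$, namely the exterior of a regular fibre in the rational elliptic surface [Ki, Chapter V]. Gluing the two gives a closed smooth spin 4-manifold of signature $\pm8$. This contradicts Rokhlin's theorem that such a signature is divisible by 16. ∎

*Proof of Theorem 2.* Finite-index subgroups of $\Pi$ are finitely generated. So $K_0/K_1$, and then $K_1/K_2$, are finitely generated abelian groups of finite exponent. Hence $\Pi/K_1$ and $\Gamma(G)$ are finite. Let $\Gamma$ be either group, and choose $x$ and $\lambda$ as in Section 4.

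Write $\Pi=G_1*G_2$ and $J=\ker(\Pi\to G_1)$. Then $\Gamma=A\rtimes G_1$, where $A$ is $J/K_1$ or $J/K_2$. The group $J$ is the free product of the conjugates $gG_2g^{-1}$ for $g\in G_1$. Let $\rho\colon J\to G_2=G$ be the retraction that kills the other conjugates.

We claim that $\rho^*\lambda$ is pulled back from a class $\alpha\in H^2(A)$. The group $K_0$ is free by the Kurosh subgroup theorem. So its preimage in the central extension of $J$ classified by $\rho^*\lambda$ is isomorphic to $K_0\times C_2$. The squares in this preimage generate a normal subgroup of the extension that maps isomorphically onto $K_0^2=K_1$. Dividing by this subgroup shows that the extension is pulled back from $J/K_1$, and hence from $A$. This proves the claim.

Put $\mu=\operatorname{tr}_A^\Gamma\alpha$. The double coset formula gives
$$\mu|_{G_1}=0,\qquad \mu|_A=\sum_{g\in G_1}g^*\alpha.$$
By the choice of $\rho$, it follows that $\mu$ restricts to $\lambda$ on $G_2=G$.

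Pull $\lambda$ back along $\Gamma\to G_1=G$, and let $z\in H_2(\Gamma)$ be the sum of the two copies of $x$ coming from $G_1$ and $G_2$. Then (2) holds. The rest of Section 4 applies word for word, with Proposition 5 in place of Proposition 4. ∎
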